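\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage{times}
\usepackage{a4wide}

\def \RR {\mathbb R}
\def \ZZ {\mathbb Z}
\def \eps {\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Euclidean nets and minimizing geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a complete, connected Riemannian manifold $M$ of dimension $n$ that contains an isometric copy of a $\delta$-net of $\RR^n$.
Eilat proved that every geodesic of $M$ is then minimizing, and that the copy is a $(2\delta n)$-net in $M$.
We give short, self-contained proofs of both statements.
The first follows from a four-point inequality and the Borsuk--Ulam theorem, by an argument that is run once at the points of the net and once more at an arbitrary point.
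The second is deduced from the first, with the constant halved.
\end{abstract}

\section{Introduction}

Let $(M,d)$ be a complete, connected Riemannian manifold of dimension $n$, with its Riemannian distance.
By a $\delta$-net in a metric space we mean a discrete subset whose distance from every point of the space is less than $\delta$.
An isometric embedding of a net $X \subseteq \RR^n$ in $M$ is a map $\iota: X \to M$ with
$$
d(\iota(p), \iota(q)) = |p-q| \qquad \text{for all } p,q \in X.
$$
Although such a map prescribes only countably many distances, its existence is a severe restriction on $M$.
Eilat and Klartag \cite{EK} proved that it forces $M$ to be diffeomorphic to $\RR^n$, and to be isometric to the plane when $n = 2$.
As far as we know, it has not been decided whether $M$ must be flat when $n \geq 3$.

\medskip
Two results in this direction were obtained by Eilat \cite{E}, and our purpose is to give them simpler proofs.
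The first, \cite[Theorem 1.4]{E}, applies even to geodesics that never meet the net.

\begin{theorem}
If a net in $\RR^n$ admits an isometric embedding in a complete, connected Riemannian manifold $M$ of dimension $n$, then every geodesic of $M$ is distance minimizing. In particular, $M$ has no conjugate points.
\label{thm_geodesics}
\end{theorem}

The second says that no part of $M$ is far from the net. It appears in \cite[Theorem 1.3]{E} with the constant $2 \delta n$.

\begin{theorem}
If $\iota$ is an isometric embedding of a $\delta$-net $X \subseteq \RR^n$ in a complete, connected Riemannian manifold $M$ of dimension $n$, then $d(x, \iota(X)) \leq \delta n$ for all $x \in M$. In particular, $\iota(X)$ is a $(2 \delta n)$-net in $M$.
\label{thm_net}
\end{theorem}

Theorem \ref{thm_geodesics} connects the flatness question with the rigidity of manifolds without conjugate points.
For instance, tori without conjugate points are flat, by Hopf \cite{H} in dimension two and by Burago and Ivanov \cite{BI} in general.
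The planar result of \cite{EK} is obtained by first excluding conjugate points and then invoking a rigidity theorem of Bangert and Emmerich \cite{BE}.

\medskip
The only earlier proof of Theorem \ref{thm_geodesics} known to us is the one in \cite{E}.
It builds on the theory of the ideal boundary and its foliations from \cite{EK}, and reduces the theorem to the assertion that $p \mapsto \langle p, v \rangle$ has a unique $1$-Lipschitz extension from the net to $M$, for every unit vector $v$.
This is proved by constructing, for each $v$ and each $\eps > 0$, a surjection from a triangulated $\RR^n$ onto $M$, with error estimates carried through the skeleta.

\medskip
Our proof of Theorem \ref{thm_geodesics} uses none of these objects, and it neither needs nor recovers the uniqueness assertion.
We fix $x \in M$ and look at the directions in which distant net points are seen from $x$.
Suppose that every distant net point $p$ has a distant partner $p^*$ in the net such that $x$ lies almost between $p$ and $p^*$.
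The key observation is that two nearby net points may exchange their partners, and hence are seen in almost the same direction.
This is enough continuity for the Borsuk--Ulam theorem to show that the directions are dense.
When $x$ belongs to the net, partners are supplied by the Euclidean reflection in $x$.
When $x$ is arbitrary, they are supplied by the density of directions at $p$, which has just been established.

\medskip
Several ingredients are borrowed.
At points of the net, our argument is a variant of the one leading to \cite[Corollary 4.1]{EK}, which also pairs opposite points and uses an antipodal argument.
We measure betweenness by the deficit in the triangle inequality, as in \cite[Section 4]{E}; this is the excess function of Abresch and Gromoll \cite{AG}.
Exchanging the endpoints of two segments is a familiar device in optimal transport, and the Borsuk--Ulam theorem was applied to maps with small discontinuities by Dubins and Schwarz \cite{DS}.
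The proof of Theorem \ref{thm_net} follows the plan of \cite[Section 2]{E}, which becomes much shorter once Theorem \ref{thm_geodesics} is available.

\medskip
In Section \ref{sec_directions} we reduce Theorem \ref{thm_geodesics} to the density of directions.
The exchange of partners is carried out in Section \ref{sec_partners}, and the density is proved in Section \ref{sec_density}.
Section \ref{sec_net} contains the proof of Theorem \ref{thm_net}.
Apart from textbook facts on geodesics \cite{CE}, we rely only on the Borsuk--Ulam theorem \cite[Theorem 2.1.1]{Ma}: {\it a continuous map from $S^k$ to $\RR^k$ takes the same value at some pair of antipodal points.}

\section{The net as seen from a point}
\label{sec_directions}

Throughout the paper, $M$, $X$, $\delta$ and $\iota$ are as in Theorem \ref{thm_net}.
We take $n \geq 2$, since for $n = 1$ the unbounded manifold $M$ is a line.
After a translation we have $0 \in X$.
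We suppress $\iota$ and regard $X$ as a subset of both $\RR^n$ and $M$, so that $|p| = d(0,p)$ for $p \in X$.
The notation $p \to \infty$ means that $|p| \to \infty$. Geodesics have unit speed, and $S_xM$ is the unit sphere in $T_xM$.

\medskip
For distinct $x, z \in M$, choose a minimizing segment from $x$ to $z$ and denote its initial velocity by
$$
u_x(z) \in S_x M.
$$
No continuity is required of this choice.
We say that $X$ {\it surrounds} $x$ if for every $a \in S_xM$ there is a sequence $p_m \to \infty$ in $X$ with $u_x(p_m) \to a$.

\begin{proposition}
The net $X$ surrounds every point of $M$.
\label{prop_surround}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm_geodesics}, assuming Proposition \ref{prop_surround}]
Given $x \in M$ and $a \in S_xM$, take $p_m \to \infty$ in $X$ with $u_x(p_m) \to a$. Since $d(x,p_m) \to \infty$, for every $t > 0$ we have
$$
d \big( x, \exp_x(ta) \big) = \lim_{m \to \infty} d \big( x, \exp_x(t u_x(p_m)) \big) = t.
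$$
So every geodesic is minimizing. There are no conjugate points, because a geodesic does not minimize beyond a conjugate point.
\end{proof}

The next two sections are devoted to Proposition \ref{prop_surround}.

\section{Exchanging partners}
\label{sec_partners}

For $x \in M$ and $p,q \in X$ consider the deficit
$$
D_x(p,q) = d(p,x) + d(x,q) - |p-q| \geq 0.
$$
It vanishes when $x$ lies on a minimizing segment from $p$ to $q$, and
\begin{equation}
|D_x(p,q) - D_z(p,q)| \leq 2 d(x,z) \qquad \text{for all } x,z \in M.
\label{eq_lip}
\end{equation}
In particular, $D_x$ differs by a bounded amount from $D_0(p,q) = |p| + |q| - |p-q|$.
The following standard shortcut argument relates deficits to directions.

\begin{lemma}
Let $x \in M$, let $p_m, q_m \to \infty$ in $X$, and suppose that $u_x(p_m) \to a$.
\begin{enumerate}
\item[(i)] If $D_x(p_m,q_m) \to 0$, then $u_x(q_m) \to -a$.
\item[(ii)] If $u_x(q_m) \to a$, then $D_x(p_m,q_m) \to \infty$.
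\end{enumerate}
\label{lem_shortcut}
\end{lemma}

\begin{proof}
As $S_xM$ is compact, it suffices to treat the case in which $u_x(q_m)$ has a limit $b$.
Fix $t > 0$. For large $m$, travel from $p_m$ to $q_m$ along the two chosen segments, taking a shortcut between their points at distance $t$ from $x$. The length of this path is at least $|p_m - q_m|$, and therefore
$$
\liminf_{m \to \infty} D_x(p_m,q_m) \geq 2t - d \big( \exp_x(ta), \exp_x(tb) \big).
$$
If the left-hand side is zero, then the broken geodesic of length $2t$ from $\exp_x(ta)$ through $x$ to $\exp_x(tb)$ is minimizing. It thus has no corner, and $b = -a$.
If $b = a$, then the right-hand side equals $2t$, which is arbitrarily large.
\end{proof}

Call a point $x \in M$ {\it central} if one can assign to every $p \in X$ a {\it partner} $p^* \in X$ so that
\begin{equation}
p^* \to \infty \quad \text{and} \quad D_x(p,p^*) \to 0 \qquad \text{as } p \to \infty.
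\label{eq_central}
\end{equation}
The next lemma is the heart of the proof.

\begin{lemma}
Let $x \in M$ be central, and let $p_m, q_m \to \infty$ in $X$ with $|p_m - q_m|$ bounded.
If $u_x(p_m) \to a$, then also $u_x(q_m) \to a$.
\label{lem_exchange}
\end{lemma}

\begin{proof}
When $|p|$ is large, (\ref{eq_central}) forces $p^* \neq p$, and we set $v(p) = (p - p^*)/|p - p^*|$.
Since $|p^*| + \langle p^*, v(p) \rangle \geq 0$, we have
\begin{equation}
\frac{|p|}{2} \left| v(p) - \frac{p}{|p|} \right|^2 = |p| - \langle p, v(p) \rangle
\leq |p| + |p^*| - \langle p - p^*, v(p) \rangle = D_0(p,p^*).
\label{eq_radial}
\end{equation}
The right-hand side stays bounded as $p \to \infty$, by (\ref{eq_lip}) and (\ref{eq_central}).
Hence $v(p) - p/|p| \to 0$, and consequently $v(p_m) - v(q_m) \to 0$.

\medskip
Now let two points $p,q \in X$ of large norm exchange their partners. Projecting onto $v(p)$ and onto $v(q)$ gives
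$$
|q - p^*| \geq |p - p^*| + \langle q-p, v(p) \rangle
\qquad \text{and} \qquad
|p - q^*| \geq |q - q^*| + \langle p-q, v(q) \rangle.
$$
Subtract the sum of these inequalities from $d(x,p) + d(x,q) + d(x,p^*) + d(x,q^*)$. The result is the four-point inequality
\begin{equation}
D_x(q,p^*) + D_x(p,q^*) \leq D_x(p,p^*) + D_x(q,q^*) + \langle p-q, v(p) - v(q) \rangle.
\label{eq_four}
\end{equation}
For $p = p_m$ and $q = q_m$, all three terms on the right tend to zero. Deficits are non-negative, so $D_x(q_m,p_m^*) \to 0$.
Lemma \ref{lem_shortcut}(i), applied to $(p_m, p_m^*)$ and then to $(p_m^*, q_m)$, yields $u_x(p_m^*) \to -a$ and then $u_x(q_m) \to a$.
\end{proof}

\section{Density of directions}
\label{sec_density}

Lemma \ref{lem_exchange} allows us to average the directions of nearby net points without changing their limits. This produces a continuous map, to which the Borsuk--Ulam theorem applies.

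\begin{lemma}
The net $X$ surrounds every central point.
\label{lem_density}
\end{lemma}

\begin{proof}
Suppose that $x$ is central but is not surrounded. Then there are $e \in S_xM$ and a compact set $K \subseteq S_xM \setminus \{e\}$ such that $u_x(p) \in K$ for all $p \in X$ of sufficiently large norm.
Let $\sigma: S_xM \setminus \{e\} \to \RR^{n-1}$ be a homeomorphism.
The open balls of radius $\delta$ about the points of $X$ cover $\RR^n$; let $(\varphi_p)_{p \in X}$ be a locally finite partition of unity subordinate to this cover. The formula
$$
F(y) = \sum_{p \in X, \ |p - y| < \delta} \varphi_p(y) \, \sigma(u_x(p)) \in \RR^{n-1}
$$
defines a continuous map outside a large ball in $\RR^n$.
By the Borsuk--Ulam theorem, for every large integer $m$ there is $y_m \in \RR^n$ with
$$
|y_m| = m \qquad \text{and} \qquad F(y_m) = F(-y_m).
$$
Choose $p_m^{\pm} \in X$ within distance $\delta$ of $\pm y_m$, and pass to a subsequence along which $u_x(p_m^{\pm}) \to a^{\pm} \in K$.
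By Lemma \ref{lem_exchange}, we have $\sigma(u_x(q_m)) \to \sigma(a^{\pm})$ for every choice of points $q_m \in X$ within distance $\delta$ of $\pm y_m$, and hence uniformly over all such choices.
Since $F(\pm y_m)$ is a convex combination of these values, $F(\pm y_m) \to \sigma(a^{\pm})$.

\medskip
It follows that $a^+ = a^-$, so $D_x(p_m^+,p_m^-) \to \infty$ by Lemma \ref{lem_shortcut}(ii). This contradicts (\ref{eq_lip}), because
\[
D_0(p_m^+,p_m^-) \leq 2(m + \delta) - (2m - 2\delta) = 4 \delta. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_surround}]
First let $x \in X$. For $p \in X$, choose $p^* \in X$ within distance $\delta$ of the reflected point $2x - p$.
In $\RR^n$, the point $x$ lies within $\delta/2$ of the midpoint of $[p,p^*]$.
So for large $|p|$, the perpendicular from $x$ to this segment has length $h \leq \delta/2$, and it divides the segment into parts whose lengths $s_1, s_2$ tend to infinity with $p$. All three points belong to $X$, and therefore
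\begin{equation}
D_x(p,p^*) = \sum_{i=1}^2 \left( \sqrt{s_i^2 + h^2} - s_i \right) \leq \frac{h^2}{2 s_1} + \frac{h^2}{2 s_2} \xrightarrow{p \to \infty} 0.
\label{eq_pyth}
\end{equation}
Thus $x$ is central. By Lemma \ref{lem_density}, the net surrounds each of its own points.

\medskip
Now let $x \in M \setminus X$. Fix $p \in X$ and put $r = d(p,x)$.
Since $X$ surrounds $p$, there are $q_m \to \infty$ in $X$ with $u_p(q_m) \to u_p(x)$.
The points $z_m = \exp_p(r u_p(q_m))$ converge to $x$, and for large $m$ the point $z_m$ lies on a minimizing segment from $p$ to $q_m$. By (\ref{eq_lip}),
$$
D_x(p,q_m) \leq 2 d(x,z_m) \xrightarrow{m \to \infty} 0.
$$
Take $p^* = q_m$, with $m$ so large that $|p^*| \geq |p|$ and $D_x(p,p^*) \leq 1/(1+|p|)$.
Doing this for each $p \in X$ shows that $x$ is central, and a second application of Lemma \ref{lem_density} shows that $X$ surrounds $x$.
\end{proof}

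This finishes the proof of Theorem \ref{thm_geodesics}.

\section{The distance from the net}
\label{sec_net}

By Theorem \ref{thm_geodesics}, every $x \in M$ has empty cut locus, so $\exp_x$ is a diffeomorphism and $u_x$ is continuous on $M \setminus \{x\}$.
As in \cite[Section 2]{E}, we fill in the net by geodesic cones and show that the filling covers $M$.
We may now test this directly at a supposedly missed point, since its exponential map is invertible.

\begin{proof}[Proof of Theorem \ref{thm_net}]
Fix $\eps > 0$ and tile $\RR^n$ by the cubes of the grid $\eps \ZZ^n$.
For each vertex $y$ choose $\Phi(y) \in X$ with $|\Phi(y) - y| < \delta$.
For a face $Q$ of the tiling, let $X_Q \subseteq X$ consist of the images of its vertices. The diameter of $X_Q$ is at most $\ell = 2 \delta + \eps \sqrt{n}$.
By induction on $k$, we extend $\Phi$ continuously to all $k$-dimensional faces $Q$, with values in $M$, so that
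\begin{equation}
d(z, X_Q) \leq k \ell / 2 \qquad \text{for all } z \in \Phi(Q).
\label{eq_faces}
\end{equation}
Suppose that $k \geq 1$ and that $\Phi$ is already defined on $\partial Q$. Let $c$ be the center of $Q$, pick $p \in X_Q$, and set
$$
\Phi \big( c + t(y-c) \big) = \exp_p \big( t \exp_p^{-1} \Phi(y) \big) \qquad \text{for } y \in \partial Q, \ 0 \leq t \leq 1.
$$
Each $z \in \Phi(Q)$ lies on the segment from $p$ to some $w \in \Phi(\partial Q)$, and by induction $d(w,q) \leq (k-1)\ell/2$ for some $q \in X_Q$. Then
$$
d(z,p) + d(z,q) \leq d(p,w) + d(w,q) \leq d(p,q) + 2 d(w,q) \leq k \ell,
$$
which gives (\ref{eq_faces}). We obtain a continuous map $\Phi: \RR^n \to M$ such that for every $y \in \RR^n$ there is $\tilde{y} \in X$ with
\begin{equation}
|y - \tilde{y}| \leq \ell \qquad \text{and} \qquad d(\Phi(y), \tilde{y}) \leq n \ell/2.
\label{eq_near}
\end{equation}

\medskip
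Suppose that $\Phi$ misses a point $x \in M$. Apply the Borsuk--Ulam theorem to the map
$$
(y,s) \mapsto 2^s u_x(\Phi(y)) \in T_xM
$$
on the sphere of radius $R$ about the origin in $\RR^n \times \RR$.
If $(y,s)$ and $(-y,-s)$ have the same image, then comparing norms gives $s = 0$.
So there is $y$ with $|y| = R$ for which $\Phi(y)$ and $\Phi(-y)$ lie on a single ray from $x$, and hence
$$
d \big( \Phi(y), \Phi(-y) \big) = \big| d(x,\Phi(y)) - d(x,\Phi(-y)) \big|.
$$
By (\ref{eq_near}), the left-hand side is $2R + O(1)$ as $R \to \infty$, while both distances on the right are $R + O(1)$. This is impossible for large $R$.

\medskip
Therefore $\Phi$ is onto, and (\ref{eq_near}) gives $d(x,X) \leq n \ell / 2$ for all $x \in M$. Letting $\eps \to 0$, we conclude that $d(x,X) \leq \delta n$.
\end{proof}

In particular, the Gromov--Hausdorff distance between $M$ and $\RR^n$ is at most $(n+1)\delta$, so the rescaled spaces $(M, d/r)$ converge to $\RR^n$ as $r \to \infty$. Compare \cite[Section 6]{E}.

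\end{document}
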